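# Two cardinal models with gap one: compactness may fail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, relative to large cardinals, a pair $(\mu^+,\mu)$ may fail to be $\aleph_0$-compact. This can happen for a strong limit $\mu$ with $\mu>\theta>\mathrm{cf}(\mu)$ and $\theta$ supercompact, the case in which Shelah found new identities and hoped to prove compactness. Compactness is in fact independent in that case. From a Mahlo cardinal we get failure for any prescribed regular uncountable $\mu$, so the logic with the quantifier "there are at least $\aleph_2$" need not be countably compact. We also give a 2-identity which holds whenever $\mu$ is a singular limit of compact cardinals, but does not follow from one supercompact below $\mu$.

## Annotated Content

**§0 Introduction**

[We state the results and fix notation.]

**§1 Limit of compact cardinals: a further 2-identity**

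[An identity on eight points separates a limit of compact cardinals from a single one.]

**§2 Strong limit above a supercompact: incompactness**

[We force a coherent system whose error is at most $2^{-n}$, for each $n$. Compactness would make it exact, and we show that no exact system exists.]

**§3 Successor of regular: incompactness**

[The same method is applied over Mitchell's model.]

**§4 Compactness at cofinality $\aleph_0$**

[Collapsing $\aleph_1$ gives the opposite consistency result.]

## §0 Introduction

A $(\lambda,\mu)$-model is a model of cardinality $\lambda$ in which a distinguished unary predicate $P$ has cardinality $\mu$. The pair $(\lambda,\mu)$ is *$\aleph_0$-compact* if a countable first order theory has a $(\lambda,\mu)$-model whenever its finite subsets do. For $\lambda=\mu^+$ this is equivalent to countable compactness of the logic $\mathbb L(\exists^{\ge\mu^+})$.

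The pair $(\mu^+,\mu)$ is known to be $\aleph_0$-compact when $\mu=\aleph_0$ or $\mu=\mu^{\aleph_0}$ (see Fuhrken [Fu65]), when $\mu=\mu^{<\mu}$ (Chang [Ch65]), and when $\mu$ is strong limit singular and $\square_\mu$ holds (Jensen [Je72]). Shelah [Sh:604] proved that $(\aleph_4,\aleph_0)$ may fail to be $\aleph_0$-compact. That result involves more than one cardinality quantifier; the case of $\exists^{\ge\aleph_4}$ alone is recorded as open in [Ke22].

Compactness is governed by the identities of the pair [Sh:8]. In [Sh:824, §2] Shelah exhibited 2-identities of $(\mu^+,\mu)$ which are not identities of $(\aleph_1,\aleph_0)$, for $\mu$ strong limit with a compact cardinal in $(\mathrm{cf}(\mu),\mu)$. The study of colourings of singular pairs was continued by Garti and Shelah [GaSh:891]. The two goals announced and left open in [Sh:824] were to prove

- (a) that such a pair is compact;
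- (b) that, consistently, some pair $(\mu^+,\mu)$ is not compact.

That paper also asks for the identities, and about compactness, when $\mu$ is a singular limit of compact cardinals.

We prove (b) and show that (a) is independent. Only $\mathrm{cf}(\mu)=\aleph_0$ is at issue in (a), since otherwise $\mu^{\aleph_0}=\mu$.

**0.1 Theorem.**

1) If there are infinitely many supercompact cardinals, then in some forcing extension there are a supercompact $\theta$ and a strong limit $\mu>\theta$ of cofinality $\aleph_0$ such that $(\mu^+,\mu)$ is not $\aleph_0$-compact.

2) If $\mu$ is regular uncountable and $\kappa>\mu$ is Mahlo, then in some extension preserving the cardinals $\le\mu$ we have $\kappa=\mu^+$ and $(\mu^+,\mu)$ is not $\aleph_0$-compact.

3) If $\aleph_1<\mu=\mu^{\aleph_0}$, then $(\mu^+,\mu)$ is $\aleph_0$-compact after forcing with $\mathrm{Col}(\omega,\omega_1)$.

Part (2) applies over $L$. So the remark in [Sh:824, §0] that $\neg0^\#$ gives compactness has to be read for singular $\mu$.

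**0.2 Definition** ([Sh:824]). A *2-identity* is a pair $(a,e)$, where $a$ is finite and $e$ is an equivalence relation on $[a]^2$. A colouring $c$ of $[\lambda]^2$ *realizes* it if some injection of $a$ into $\lambda$ sends $e$-equivalent pairs to pairs of equal colour. $\mathrm{ID}_2(\lambda,\mu)$ consists of the 2-identities realized by every $c:[\lambda]^2\to\mu$.

**0.3 Theorem.** There is a 2-identity $\mathbf s^*$ on eight points such that:

1) $\mathbf s^*\in\mathrm{ID}_2(\mu^+,\mu)$ whenever $\mu$ is a singular limit of compact cardinals;

2) relative to infinitely many supercompacts, it is consistent that $\mathbf s^*\notin\mathrm{ID}_2(\mu^+,\mu)$ for a strong limit $\mu$ of cofinality $\aleph_0$ above a supercompact.

We do not determine all the identities of a limit of compact cardinals. For such a limit of cofinality $\aleph_0$ we prove that compactness is consistent, but we do not decide whether it is provable; see 4.3.

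**0.4 Notation.** Throughout, $\lambda=\mu^+$, and "compact cardinal" means strongly compact. In forcing, $q\le p$ means that $q$ is stronger, and $\kappa$-closure refers to fewer than $\kappa$ conditions. "Near $\delta$" means "on some nonempty final segment of $\delta$". If $s,t$ are functions on ordinals $\beta\le\beta'$ respectively, then
$$s\oplus t=s\cup\bigl(t\restriction[\beta,\beta')\bigr).$$

Given infinitely many supercompacts, Laver's preparation [La78], in the simultaneous form of [Ap98], yields:

$\circledast$ $\theta=\theta_0<\theta_1<\cdots$ have supremum $\mu$, and each $\theta_n$ is supercompact and remains so after any $\theta_n$-directed closed forcing.

Compactness will be used only through the following claim.

**0.5 Claim.** Assume $(\lambda,\mu)$ is $\aleph_0$-compact, $\chi$ is large and regular, and $x\in H(\chi)$. Then there is $N\equiv(H(\chi),\in,\mu,x)$ with a nonstandard natural number, in which $\mu^N$ has $\mu$ members and $\lambda^N$ has $\lambda$ members. Any $\mu$ members of $\lambda^N$ are bounded in $\lambda^N$, so $\lambda^N$ contains an increasing sequence of length $\lambda$.

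*Proof.* Take an elementary submodel of cardinality $\lambda$ including $\lambda+1$. Expand it by $P=\mu$ and by a bijection of its universe onto $\lambda$. Apply compactness to its theory together with the sentences "$c$ is a natural number $>n$". For the last assertion, $N$ injects each proper initial segment of $\lambda^N$ into $\mu^N$. $\square_{0.5}$

## §1 Limit of compact cardinals: a further 2-identity

We start with two claims which are also needed in §2. The first is [Sh:824, 2.2(1)], and the second adapts a coding from §1 of that paper.

**1.1 Claim.** Assume $\mathrm{cf}(\mu)<\theta<\mu$, $\theta$ is compact and $c:[\lambda]^2\to\mu$. Then there are $A\in[\lambda]^\lambda$ and an infinite cardinal $\sigma<\mu$ such that, for every finite $u\subseteq A$, there are $\lambda$ ordinals $\beta$ with $c\{\alpha,\beta\}<\sigma$ for all $\alpha\in u$.

*Proof.* Fix infinite cardinals $\langle\mu_i:i<\mathrm{cf}(\mu)\rangle$ cofinal in $\mu$, and a uniform $\theta$-complete ultrafilter $D$ on $\lambda$. Each $\alpha$ has an $i(\alpha)$ such that $c\{\alpha,\beta\}<\mu_{i(\alpha)}$ for $D$-most $\beta$. Choose $A$ on which $i(\alpha)$ is constant. $\square_{1.1}$

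**1.2 Claim.** Assume $\mu$ is strong limit, $1\le r<\omega$, and $e$ is a function on $\lambda^r$ with fewer than $\mu$ values. Then there are $c:[\lambda]^2\to\mu$ and a function $\Phi$ such that $c\{\cdot,\beta\}$ is one-to-one on each $\beta$, and
$$e(\alpha_1,\dots,\alpha_r)=\Phi\bigl(c\{\alpha_1,\beta\},\dots,c\{\alpha_r,\beta\}\bigr)\qquad\text{whenever }\alpha_1,\dots,\alpha_r<\beta .$$

*Proof.* Fix injections $h_\beta:\beta\to\mu$. For $\alpha<\beta$ let $c\{\alpha,\beta\}$ code $h_\beta(\alpha)$ together with the partial function
$$(\xi_1,\dots,\xi_r)\mapsto e\bigl(h_\beta^{-1}(\xi_1),\dots,h_\beta^{-1}(\xi_r)\bigr)\qquad(\xi_1,\dots,\xi_r\le h_\beta(\alpha)).$$
As $\mu$ is strong limit, there are only $\mu$ possibilities. To compute $e$, use the partial function belonging to the largest $h_\beta(\alpha_l)$. $\square_{1.2}$

**1.3 Definition.** The points of $\mathbf s^*$ are $a_0,a_1,b_0,b_0',b_1,b_1',y_0,y_1$. Writing $ab$ for $\{a,b\}$, its classes with more than one member are
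$$E_1=\{a_0b_0,\ a_0b_0',\ a_1b_1,\ a_1b_1'\},\qquad E_2=\{a_1b_0,\ a_1b_0'\},$$
$$E_3=\{a_0y_0,\ a_1y_1\},\qquad E_4=\{b_0y_0,\ b_0y_1\}.$$

*Proof of 0.3(1).* Given $c$, take $A,\sigma$ from 1.1. For $a<b$ in $A$ choose $t(a,b)\in\sigma\times\sigma$ which equals $(c\{a,y\},c\{b,y\})$ for $\lambda$ ordinals $y$.

Use a second compact cardinal to get a uniform $(\sigma+\mathrm{cf}(\mu))^+$-complete ultrafilter $D$ on $A$. Each $a\in A$ has $t_a$ and $\tau_a<\mu$ such that $t(a,b)=t_a$ and $c\{a,b\}<\tau_a$ for $D$-most $b$. Let
$$S_a=\{\xi<\tau_a: c\{a,b\}=\xi\text{ for }\lambda\text{ ordinals }b\}.$$
Since $\mu$ is strong limit, some $a_0<a_1$ in $A$ have the same triple $(t_a,\tau_a,S_a)$.

For $D$-most $b>a_1$ we have $t(a_0,b)=t(a_1,b)$ and $c\{a_0,b\}\in S_{a_0}$. Among these choose $b_0<b_0'$ with the same colour to $a_0$ and the same colour to $a_1$. As $c\{a_0,b_0\}\in S_{a_1}$, there are $b_1'>b_1>b_0'$ as required by $E_1$. Finally choose $y_1>y_0>b_1'$ with $y_l$ witnessing $t(a_l,b_0)$. $\square_{0.3(1)}$

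*Proof of 0.3(2).* Assume $\circledast$. The forcing is in the spirit of Baumgartner's partial squares above a supercompact.

Given functions $\eta_\alpha\in\prod_m\theta_m^+$, call a set $X$ of indices an *$n$-chain* if $\eta_\alpha(m)<\eta_{\alpha'}(m)$ for all $\alpha<\alpha'$ in $X$ and all $m\ge n$. A *chain* is an $n$-chain for some $n$. Let $\mathbb P$ consist of the sequences $\langle\eta_\alpha:\alpha\le\gamma\rangle$, $\gamma<\lambda$, which increase modulo finite and for which $\gamma$ is a union of $\theta$ chains. The order is end extension.

Any $\theta$ functions have a pointwise strict upper bound, so $\mathbb P$ is $\theta^+$-directed closed. Thus $\theta$ remains supercompact.

$(*)$ $\mathbb P$ adds no $\mu$-sequences of ordinals.

[Why? As $\mu$ is singular, it suffices to meet $\theta_k$ dense open sets $D_j$, for each $k$. Build decreasing $p_j$ for $j\le\theta_k$, with $p_{j+1}\in D_j$, whose top indices $\gamma_j$ form an increasing continuous $k$-chain. At a successor step, enter $D_j$ and append one sufficiently large function.

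At a limit $j$ we can bound the earlier $\eta_{\gamma_i}$ pointwise from coordinate $k$ on. It remains to decompose $\gamma_j$. Write each $[\gamma_i,\gamma_{i+1})$ as a union of chains $X_{i,\zeta}$, $\zeta<\theta$. For $n\ge k$, let $X^n_\zeta$ consist of those $\alpha\in X_{i,\zeta}$, $i<j$, for which both $X_{i,\zeta}$ and $\{\gamma_i,\alpha,\gamma_{i+1}\}$ are $n$-chains. Each $X^n_\zeta$ is an $n$-chain, and these $\theta$ sets cover $[\gamma_0,\gamma_j)$.]

So $\mu$ remains strong limit and $\lambda$ is preserved. The generic sequence is new, so by $(*)$ it has length $\lambda$.

In the extension, partition each $\beta<\lambda$ into $\theta$ chains. For $\alpha<\beta$ let $z(\alpha,\beta)=(n,\zeta)$, where $\alpha$ lies in piece $\zeta$ and $n$ is least such that this piece is an $n$-chain. Let $c_0$ be given by 1.2 for $e=z$. With this $n$, and with $m$ least such that $\eta_\alpha(m)\neq\eta_\beta(m)$, put
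$$c\{\alpha,\beta\}=\bigl(c_0\{\alpha,\beta\},\ z(\alpha,\beta),\ \eta_\alpha(n),\ m,\ \eta_\alpha(m),\ \eta_\beta(m)\bigr).$$

If two distinct pairs of the same colour share a point, that point is the minimum of both. Indeed, $c_0$ prevents it from being the maximum of both, and the last three entries prevent it from being the maximum of exactly one.

Hence a realization of $\mathbf s^*$ satisfies $a_0,a_1<b_0<y_0,y_1$ and $a_1<b_1$. By $E_3$, $E_4$ and 1.2 we get $z(a_0,b_0)=z(a_1,b_0)$, say $=(n,\zeta)$. So $\eta_{a_0}(n)\ne\eta_{a_1}(n)$. But $c\{a_0,b_0\}=c\{a_1,b_1\}$ gives $\eta_{a_0}(n)=\eta_{a_1}(n)$, a contradiction. $\square_{0.3(2)}$

## §2 Strong limit above a supercompact: incompactness

Adding a coherent system by initial segments, threading it, and building many threads at once is the method used to separate square principles; see Cummings, Foreman and Magidor [CFM01]. The additional point here is that any two threads can be joined by a sequence of small steps.

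**2.1 Definition.** Let $\mathbb T$ be a forcing whose conditions are pairs $(f,i)$, with $f$ a function from an ordinal into a fixed pseudometric space. Assume stronger conditions extend $f$. The *shape* of $(f,i)$ is $(\mathrm{dom}(f),i)$. The distance between conditions of the same shape is the supremum distance between their functions. Put $(f,i)\oplus(f',i')=(f\oplus f',i')$.

We call $\mathbb T$ *connected* if:

- (a) whenever $t'\le t$ and $s\in\mathbb T$ has the shape of $t$, then $s\oplus t'\in\mathbb T$ and $s\oplus t'\le s$;
- (b) whenever $t_0,t_1\le t$ and $\varepsilon>0$, there are $s_0,\dots,s_m\le t$ of one shape, with $s_0\le t_0$, $s_m\le t_1$, and consecutive members at distance $\le\varepsilon$.

The coordinate $i$ is needed only in §3 and is omitted in this section.

**2.2 Claim.** If $\mathbb T$ is connected, $t$ does not decide $\varphi$, and $\varepsilon>0$, then some $s,s'\le t$ of the same shape and at distance $\le\varepsilon$ decide $\varphi$ oppositely.

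*Proof.* Apply (b) to extensions of $t$ forcing $\varphi$ and $\neg\varphi$. For $l=0,\dots,m$ in turn, extend the current $s_l$ to some $u$ deciding $\varphi$, and replace every $s_{l'}$ by $s_{l'}\oplus u$. This does not change distances. At the end, two consecutive conditions disagree. $\square_{2.2}$

For the rest of this section assume $\circledast$. Let $I=\mathbb Q\cap[0,1]$ and $Z=\omega\times\theta$.

**2.3 Definition.**

1) A *weight* on $\beta$ is a function $\beta\to I$. The *span* of a set of weights consists of $0$ and all functions $\max(q_1w_1,\dots,q_rw_r)$, with $q_l\in I$ and $w_l$ in the set.

2) A *system* of limit height $\gamma<\lambda$ is a sequence $\langle\mathcal G_\delta:\delta\le\gamma\text{ limit}\rangle$, where each $\mathcal G_\delta$ is a set of weights on $\delta$ equal to its span. Relative to a system, for $\beta\le\gamma$ we define:

- (a) A weight on $\beta$ is *admissible* if, for each limit $\delta\le\beta$, it agrees near $\delta$ with a member of $\mathcal G_\delta$.
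- (b) A *$k$-cover* of $\beta$ is a family $\langle f_z:z\in Z\rangle$ of admissible weights on $\beta$ such that $|\mathrm{supp}(f_{(n,\zeta)})|\le\theta_{k+n}$, and each $\alpha<\beta$ has $f_z(\alpha)=1$ for some $z$.
- (c) An *$n$-net* for $\beta$ is a set of at most $\theta_n$ weights on $\beta$, not necessarily admissible, with the following property. For every limit $\delta\le\beta$ and $w\in\mathcal G_\delta$, some $g$ in the set satisfies $|w-g|\le2^{-n}$ near $\delta$.
- (d) A *$k$-thread* on $\beta$ is a $k$-cover $\langle f_z\rangle$ together with weights $g_{n,\xi}$ on $\beta$, for $n<k$ and $\xi<\theta_n$. We require that $\mathrm{span}\{f_z:z\in Z\}\cup\{g_{n,\xi}:\xi<\theta_n\}$ be an $n$-net for each $n<k$.

We regard a thread as one function on $\beta$, listing the values of all its weights. The distance between two threads is $\sup_{z,\alpha}|f_z(\alpha)-f'_z(\alpha)|$; it ignores the $g_{n,\xi}$.

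3) $\mathbb S$ consists of the systems $p$ whose height $\gamma^p$ has a $0$-cover and an $n$-net for every $n$. The order is end extension.

4) $\mathbb U_k$ consists of the pairs $(p,t)$ with $p\in\mathbb S$ and $t$ a $k$-thread on $\gamma^p$. In $V^{\mathbb S}$, $\mathbb T_k$ consists of all $k$-threads for the generic system. Both are ordered by end extension.

Covers, nets and threads restrict to smaller ordinals. The span of admissible weights consists of admissible weights, and extending an admissible weight by zero leaves it admissible. A $0$-cover is a $k$-cover, and a $k$-cover becomes a $0$-cover after shifting its indices. In particular, if $p\in\mathbb S$ then every $\beta\le\gamma^p$ carries a $k$-thread. Since (a) and (c) concern only final segments, $s\oplus t$ is a $k$-thread whenever $s$ and $t$ are.

**2.4 Claim.**

1) Each $p\in\mathbb S$ has extensions of every larger limit height below $\lambda$.

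2) $\mathbb S$ is $\theta^+$-directed closed.

3) Suppose $\langle p_j\rangle$ is a decreasing sequence of at most $\theta_k$ conditions, whose heights have an unattained supremum $\delta$. Let $\mathcal X$ be a nonempty set of at most $\theta_k$ functions on $\delta$, each restricting to a $k$-thread on every $\gamma^{p_j}$, and pairwise at distance $\le2^{-k}$. Then the $p_j$ have a lower bound $p$ with $(p,t)\in\mathbb U_k$ for all $t\in\mathcal X$.

4) $\mathbb S$ adds no $\mu$-sequences of ordinals. Also $\mathbb U_k$ is $\theta_k^+$-directed closed and dense in $\mathbb S*\dot{\mathbb T}_k$.

5) $\mathbb T_k$ is connected.

*Proof.* 1) Write $[\gamma^p,\gamma')=\bigcup_nX_n$ with $|X_n|\le\theta_n$. Let $W$ be the span of the characteristic functions of the $X_n$; it is countable. At each new limit $\delta$ put $\mathcal G_\delta=\{w\restriction\delta:w\in W\}$. Extend the old cover and nets by zero. Add the characteristic functions to the cover, and add $W$ to each net.

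2) A directed set of conditions is a chain. If it has no strongest member, put $\mathcal G_\delta=\{0\}$ at the supremum $\delta$ of the heights. Extend the earlier covers and nets by zero and take their unions.

3) Let $\mathcal G_\delta$ be the span of the cover weights $f_z^t$ of all $t\in\mathcal X$. These weights are then admissible. Their supports obey the required bounds, since each is a union of at most $\theta_k$ earlier supports.

Fix $t\in\mathcal X$. In an expression for a member of $\mathcal G_\delta$, replace each $f^{t'}_z$ by $f^t_z$. This changes its values by at most $2^{-k}$. Hence $t$ is a $k$-thread on $\delta$.

This provides a cover, and $n$-nets for $n<k$. For $n\ge k$ use $\mathcal G_\delta$ together with an $n$-net for each $\gamma^{p_j}$, extended by zero. There are at most $\theta_n$ such weights.

4) Closure of $\mathbb U_k$ is (3) with $|\mathcal X|=1$. If $(p,t)\in\mathbb U_k$, $p'\le p$ and $t'$ is a $k$-thread on $\gamma^{p'}$, then $(p',t\oplus t')\le(p,t)$. So $\mathbb U_k$ projects onto $\mathbb S$. Thus $\mathbb S$ adds no $\theta_k$-sequences for any $k$, and hence no $\mu$-sequences. All threads therefore belong to $V$, and density follows.

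5) Clause 2.1(a) was noted above. For (b), extend $t_0,t_1$ to a common length $\beta$, with covers $\langle f^0_z\rangle$ and $\langle f^1_z\rangle$. Pass in small rational steps through $\langle\max(f^0_z,qf^1_z)\rangle$ as $q$ goes from $0$ to $1$. Then pass through $\langle\max(qf^0_z,f^1_z)\rangle$ as $q$ goes from $1$ to $0$. These are $k$-covers extending the cover of $t$. To complete an intermediate cover to a thread below $t$, use the weights $g^t_{n,\xi}\oplus g^*_{n,\xi}$, where $\{g^*_{n,\xi}:\xi<\theta_n\}$ is an $n$-net for $\beta$. $\square_{2.4}$

Let $G\subseteq\mathbb S$ be generic. In $V[G]$ the cardinal $\theta$ is supercompact, $\mu$ is strong limit, and $\lambda=\mu^+$. We show that the following statement is implied by compactness there, and that it is false there.

**2.5 Definition.** $\boxtimes$ says that there are an infinite cardinal $\sigma<\mu$ and sets $K_{\beta,\zeta},F_{\beta,\zeta}\subseteq\beta$, for $\beta<\lambda$ and $\zeta<\sigma$, such that:

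- (a) $\beta=\bigcup_{\zeta<\sigma}K_{\beta,\zeta}$;
- (b) for $\gamma<\beta$ and $\zeta<\sigma$ there is $\ell:\gamma\to\sigma$, with convex fibres, such that $\alpha\in K_{\beta,\zeta}\Leftrightarrow\alpha\in F_{\gamma,\ell(\alpha)}$ for all $\alpha<\gamma$;
- (c) there are no $\zeta<\sigma$ and unbounded $B\subseteq\lambda$ such that every $B\cap\gamma$, $\gamma<\lambda$, is included in $K_{\beta,\zeta}$ for some $\beta$.

The compact cardinal below $\mu$ is used in the next claim.

**2.6 Claim.** Work in $V[G]$, and let $N$ be as in 0.5 and $1\le r<\omega$. Suppose $N\models$ "$e$ is a function on $\lambda^r$ with fewer than $\mu$ values", and $x_\alpha\in\lambda^N$ for $\alpha<\lambda$. Then for some $A\in[\lambda]^\lambda$, the values of $e$ on $\{x_\alpha:\alpha\in A\}^r$ form a set of true cardinality less than $\mu$.

*Proof.* Apply 1.2 inside $N$ to get $c$ and $\Phi$. Choose $y_\beta\in\lambda^N$ above all $x_\alpha$ with $\alpha<\beta$. The colouring which sends $\alpha<\beta$ to $c\{x_\alpha,y_\beta\}$ has at most $\mu$ values. By 1.1 there are $A$ and a set $C$ of fewer than $\mu$ colours such that any $r$ members of $A$ have colours in $C$ to a common larger $\beta$. So the values of $e$ in question lie in $\Phi[C^r]$. $\square_{2.6}$

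**2.7 Claim.** In $V[G]$, if $(\lambda,\mu)$ is $\aleph_0$-compact then $\boxtimes$ holds.

*Proof.* For each $\beta$ choose a $0$-cover $\langle f^\beta_z\rangle$. For $\alpha<\beta$ choose $z(\alpha,\beta)$ with $f^\beta_{z(\alpha,\beta)}(\alpha)=1$. For each $\gamma$ and $n$ choose an $n$-net $\{g^\gamma_{n,\xi}:\xi<\theta_n\}$ for $\gamma$ which contains the constant weights.

$(*)$ If $\gamma<\beta$, $z\in Z$ and $n<\omega$, then $\gamma$ splits into finitely many intervals, on each of which $f^\beta_z$ is within $2^{-n}$ of some $g^\gamma_{n,\xi}$.

[Why? Keeping the net for $\gamma$ fixed, prove this for each $\gamma'\le\gamma$ by induction. At successors use a constant weight. At limits use admissibility and 2.3(2)(c).]

Fix such partitions and witnesses. Put $\ell_{n,z}(\alpha,\gamma,\beta)=(m,\xi)$ if $\alpha$ lies in the $m$-th interval and $\xi$ is the witness for that interval. Let
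$$e_n(\alpha,\gamma,\beta)=\bigl(z(\alpha,\beta),\ \langle\ell_{n,z}(\alpha,\gamma,\beta):z\in Z\rangle\bigr),$$
with a default value for undefined entries. Then $e_n$ has at most $2^{\theta_n}<\mu$ values.

Take $N$ as in 0.5 with all these objects as parameter. Fix a nonstandard $n^*$ and an increasing sequence $\langle a_\alpha:\alpha<\lambda\rangle$ in $\lambda^N$. By 2.6 we may thin the sequence so that $e_{n^*}$ takes fewer than $\mu$ values on it. Then both of the following sets have cardinality less than $\mu$:
$$Z^*=\{z(a_\alpha,a_\beta):\alpha<\beta\},\qquad L^*=\{\ell_{n^*,z}(a_\alpha,a_\gamma,a_\beta):z\in Z^*,\ \alpha<\gamma<\beta\}.$$
Write $\approx$ for "infinitesimally close". For $z\in Z^*$ and $(m,\xi)\in L^*$ put
$$K_{\beta,z}=\{\alpha<\beta:f^{a_\beta}_z(a_\alpha)\approx1\},\qquad F_{\gamma,(m,\xi)}=\{\alpha<\gamma:g^{a_\gamma}_{n^*,\xi}(a_\alpha)\approx1\}.$$
Reindex by one cardinal $\sigma<\mu$, padding with empty sets. Clause 2.5(a) is immediate. Clause (b) is witnessed by $\alpha\mapsto\ell_{n^*,z}(a_\alpha,a_\gamma,a_\beta)$, because $2^{-n^*}\approx0$.

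Suppose $z\in Z^*$ and $B$ violate (c). For $\gamma\in B$ choose $\beta(\gamma)$ with $B\cap\gamma\subseteq K_{\beta(\gamma),z}$. In $N$, one cardinal $\tau<\mu$ bounds the sizes of the supports of all the $f^y_z$. So $N$ has a function $h:\lambda^2\to\tau$ such that each $h(\cdot,y)$ is one-to-one on $\mathrm{supp}(f^y_z)$.

Apply 2.6 to codes for the pairs $(a_\gamma,a_{\beta(\gamma)})$. We get $B'\in[B]^\lambda$ such that $\{h(a_\alpha,a_{\beta(\gamma)}):\alpha,\gamma\in B'\}$ has cardinality less than $\mu$. Choose $\gamma\in B'$ with $|B'\cap\gamma|=\mu$. The map $\alpha\mapsto h(a_\alpha,a_{\beta(\gamma)})$ is one-to-one on $B'\cap\gamma$, a contradiction. $\square_{2.7}$

**2.8 Claim.** $\boxtimes$ fails in $V[G]$.

*Proof.* Suppose it holds, and choose $k$ with $\sigma^+<\theta_k$. Let $H\subseteq\mathbb T_k$ be any generic over $V[G]$. By 2.4(4) and $\circledast$, in $V[G][H]$ the cardinal $\theta_k$ is supercompact and $\mathrm{cf}(\lambda)>\theta_k$. Having cofinality $\sigma^+$ means the same in $V$, $V[G]$ and $V[G][H]$.

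In $V[G][H]$ let $D$ be a $\theta_k$-complete ultrafilter on $\lambda$ containing the final segments. By 2.5(a), the $D$-limits of the $K_{\beta,\zeta}$, for $\zeta<\sigma$, cover $\lambda$. Fix $\zeta$ for which
$$b=\{\alpha:\alpha\in K_{\beta,\zeta}\text{ for }D\text{-most }\beta\}$$
is unbounded.

$(*)_1$ If $\delta<\lambda$ has cofinality $\sigma^+$, then $b$ agrees near $\delta$ with some $F_{\delta,i}$.

[Why? For $\beta>\delta$ take $\ell_\beta:\delta\to\sigma$ from 2.5(b), and let $\ell$ be their pointwise $D$-limit. Its fibres are convex, so it has a constant value $i$ on some $[\rho_\delta,\delta)$ with $\rho_\delta<\delta$. There $b$ agrees with $F_{\delta,i}$.]

$(*)_2$ For no $\gamma<\lambda$ does $b\setminus\gamma$ belong to $V[G]$.

[Why? In the notation just used, if $\rho_\delta\le\alpha<\delta$ then $\ell_\beta(\rho_\delta)=\ell_\beta(\alpha)=i$ for $D$-most $\beta$. For these $\beta$, convexity shows that $b$ and $K_{\beta,\zeta}$ agree on $[\rho_\delta,\alpha]$. As $\mathrm{cf}(\lambda)>\sigma^+$, pressing down gives $\rho<\lambda$ with $\rho_\delta\le\rho$ for unboundedly many $\delta$. So every bounded part of $b\setminus\rho$ is included in some $K_{\beta,\zeta}$. If $b\setminus\gamma\in V[G]$, then $b\setminus\max(\gamma,\rho)$ violates 2.5(c) in $V[G]$.]

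Since $H$ was arbitrary, there are $p_0\in G$ and names $\dot F,\dot b$ such that $(*)_1$ and $(*)_2$ are forced by $p_0$ together with the empty thread.

Work in $V$. List the pairs $\xi<\xi'<\sigma^+$ in a sequence of length $\sigma^+$, each pair occurring cofinally often. By induction on $j\le\sigma^+$ we choose $p_j$, of height $\gamma_j$, and $t^\xi_j$ for $\xi<\sigma^+$, such that:

- (i) for each $\xi$ the conditions $(p_j,t^\xi_j)$ decrease in $\mathbb U_k$, and the $\gamma_j$ are increasing and continuous;
- (ii) for each $j$ the $t^\xi_j$ are pairwise at distance $\le2^{-k}$;
- (iii) if $(\xi,\xi')$ is the $j$-th pair, then for some $\alpha_j\in[\gamma_j,\gamma_{j+1})$ the conditions $(p_{j+1},t^\xi_{j+1})$ and $(p_{j+1},t^{\xi'}_{j+1})$ decide "$\alpha_j\in\dot b$" oppositely.

Start with all $t^\xi_0$ equal. At limits take unions and use 2.4(3).

For a successor step, pass temporarily to an $\mathbb S$-generic extension containing $p_j$. By $(*)_2$, the thread $t^\xi_j$ leaves "$\alpha_j\in\dot b$" undecided for some $\alpha_j\ge\gamma_j$. By 2.2 there are $s,s'\le t^\xi_j$ of equal length and at distance $\le2^{-k}$ which decide it oppositely. Choose $u\le t^{\xi'}_j\oplus s$ which decides it and has length above $\alpha_j$. Let $s''\in\{s,s'\}$ disagree with $u$.

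Replace $t^\xi_j$ by $s''\oplus u$, and every other $t^\eta_j$ by $t^\eta_j\oplus u$. On $[\gamma_j,\mathrm{dom}(s))$ all the new threads copy $s$ or $s'$, and beyond that they coincide. So (ii) persists. Choose $p_{j+1}\le p_j$ of height at least $\mathrm{dom}(u)$ which forces these facts. Then extend all the threads to its height by one common final part.

Let $\delta=\gamma_{\sigma^+}$, which has cofinality $\sigma^+$, and force with $\mathbb S$ below $p_{\sigma^+}$. By $(*)_1$, each $t^\xi_{\sigma^+}$ has an extension forcing that $\dot b$ agrees with $F_{\delta,i_\xi}$ on $[\rho_\xi,\delta)$, for some $i_\xi<\sigma$ and $\rho_\xi<\delta$. Choose $\xi<\xi'$ with $i_\xi=i_{\xi'}$. This pair was treated at a step $j$ with $\gamma_j>\rho_\xi,\rho_{\xi'}$. The two extensions then decide "$\alpha_j\in\dot b$" in the same way, contradicting (iii). $\square_{2.8}$

*Proof of 0.1(1).* Arrange $\circledast$, force with $\mathbb S$, and combine 2.7 with 2.8. $\square_{0.1(1)}$

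## §3 Successor of regular: incompactness

In this section $\mu$ is regular and uncountable, and we redefine $\mathbb S,\mathbb T,\mathbb U$. The role of $\boxtimes$ is played by the following statement.

$\boxplus$ There is $\langle T_\gamma:\gamma<\lambda\rangle$, closed under restrictions, in which each $T_\gamma$ is a nonempty set of at most $\mu$ injections from $\gamma$ into $\mu$.

Such a tree has no cofinal branch, since the union of a branch would inject $\lambda$ into $\mu$.

**3.1 Definition.**

1) Partition $\mu$ into *blocks* $Z_i$, $i<\mu$, and fix bijections $\pi_i:\mu\to Z_i$. Let $Y$ be the set of finitely supported $y:\mu\to I$ with maximum $1$, with the supremum metric. So $|Y|=\mu$.

2) On $Y$ we have the operations $(y,y')\mapsto\max(y,qy')$ for $q\in I$, and $y\mapsto\pi_iy$, the copy of $y$ on $Z_i$. They act pointwise on functions into $Y$. The *span* now means the closure under these operations.

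3) A *system* is a sequence $\langle\mathcal G_\delta:\delta\le\gamma\text{ limit}\rangle$ with $\gamma<\lambda$ limit. Each $\mathcal G_\delta$ is a set of at most $\mu$ functions $\delta\to Y$, equal to its span.

4) For $\beta\le\gamma$, a function $f:\beta\to Y$ is *admissible* if, for each limit $\delta\le\beta$ and each $\varepsilon>0$, it is within $\varepsilon$ of some member of $\mathcal G_\delta$ near $\delta$. It is a *column* if, in addition, its values at distinct points have disjoint supports.

5) $\mathbb S$ consists of the systems $p$ with a column on $\gamma^p$, ordered by end extension.

6) A *thread* is a pair $(f,i)$, where $i<\mu$ and $f$ is a column using only blocks with index below $i$. Put $(f',i')\le(f,i)$ if $f\subseteq f'$, $i\le i'$, and the new values use only blocks with index at least $i$. In $V^{\mathbb S}$ the threads form $\mathbb T$. Let $\mathbb U$ consist of the pairs $(p,t)$ with $p\in\mathbb S$ and $t$ a thread on $\gamma^p$.

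The operations are $1$-Lipschitz, so they preserve admissibility. So do restriction and $\oplus$.

**3.2 Claim.**

1) Suppose $\delta<\lambda$ is a limit, the $\mathcal G_{\delta'}$ are given for limit $\delta'<\delta$, and all proper initial segments of $f:\delta\to Y$ are columns. Then putting $\mathcal G_\delta=\mathrm{span}\{f\}$ gives a condition for which $f$ is a column.

2) Every condition of $\mathbb S$ has arbitrarily high extensions.

3) $\mathbb S$ adds no $\mu$-sequences of ordinals. The forcing $\mathbb U$ is $\mu$-closed, separative and dense in $\mathbb S*\dot{\mathbb T}$, and it collapses $\lambda$ to $\mu$.

4) $\mathbb T$ is connected.

*Proof.* 1) Immediate.

2) Let $f$ be a column on $\gamma^p$, let $\gamma'<\lambda$ be a larger limit, and let $h:\gamma'\to Y$ have pairwise disjoint supports. At the new limits use the spans of the restrictions of $\pi_0f\oplus\pi_1h$.

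3) If $(f,i)$ is a thread, $f^*$ is a longer column and $j\ge i$, then
$$(*)\qquad (f\oplus\pi_jf^*,\,j+1)\le(f,i).$$
So $\mathbb U$ projects onto $\mathbb S$. By (1) and the regularity of $\mu$, it is $\mu$-closed. Also by (1), the first coordinates of a decreasing $\mu$-sequence in $\mathbb U$ have a lower bound in $\mathbb S$. Hence any $\mu$ dense open subsets of $\mathbb S$ have dense intersection. Density of $\mathbb U$ follows. The union of the generic threads gives $\lambda$ disjoint nonempty subsets of $\mu$.

For separativity, suppose $u,v\in\mathbb U$ are compatible and $u\not\le v$. Then either $\gamma^u<\gamma^v$, or $\gamma^u=\gamma^v$ and $i^u<i^v$. Extend $u$ by $(*)$, with $j=\max(i^u,i^v)$ in the first case and $j=i^u$ in the second. The result is incompatible with $v$.

4) Clause 2.1(a) follows from the requirement on blocks. For (b), use $(*)$ to extend $t_0,t_1\le t=(f,i)$ to threads $(f_0,j),(f_1,j)$ of one length $\beta$. Let $h=f\oplus\pi_jf^*$, where $f^*$ is a column on $\beta$. For $l<2$ and $q\in I$, both $(\max(f_l,qh),j+1)$ and $(\max(h,qf_l),j+1)$ are threads below $t$. Varying $q$ in small steps joins each $(f_l,j+1)$ to $(h,j+1)$. $\square_{3.2}$

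**3.3 Claim.** In $V^{\mathbb S}$, if $(\lambda,\mu)$ is $\aleph_0$-compact then $\boxplus$ holds.

*Proof.* Choose a column $f_\beta$ on each $\beta<\lambda$. Consider the functions $\gamma\to Y$ made of finitely many pieces on intervals, each piece being constant or a restriction of a member of some $\mathcal G_\delta$ with $\delta\le\gamma$. List them as $g_{\gamma,\xi}$, $\xi<\mu$. By induction on $\gamma$, for each $n$ every admissible function on $\gamma$ is uniformly within $2^{-n}$ of some $g_{\gamma,\xi}$.

Take $N$ as in 0.5 for these objects, a nonstandard $n^*$, and an increasing sequence $\langle a_\alpha:\alpha<\lambda\rangle$ in $\lambda^N$. Infinitesimal closeness $\approx$ is an equivalence relation on $Y^N$ with at most $\mu$ classes. Let
$$T_\gamma=\bigl\{\langle f_{a_\beta}(a_\alpha)/{\approx}\ :\alpha<\gamma\rangle:\gamma\le\beta<\lambda\bigr\}.$$
These sequences are one-to-one, since the values of a column are at distance $1$ from each other. Using $n^*$, each of them equals $\langle g_{a_\gamma,\xi}(a_\alpha)/{\approx}\ :\alpha<\gamma\rangle$ for some $\xi\in\mu^N$. So $|T_\gamma|\le\mu$. $\square_{3.3}$

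The next proof combines Silver's perfect tree argument with 2.2.

**3.4 Claim.** If $2^{\aleph_0}>\mu$, then over $V^{\mathbb S}$ the forcing $\mathbb T$ adds no cofinal branch to a tree as in $\boxplus$.

*Proof.* Suppose $(p_0,t_{\langle\rangle})\in\mathbb U$ forces that $\dot b:\lambda\to\mu$ is the union of such a branch. It is not in $V^{\mathbb S}$. So every thread below $t_{\langle\rangle}$ leaves some statement "$\dot b(\alpha)=\zeta$" undecided.

We build decreasing $p_n$, of increasing heights $\gamma_n$, and threads $t_\eta$ on $\gamma_n$ for $\eta\in{}^n2$, all of one shape for each $n$, such that:

- (i) $t_{\eta0},t_{\eta1}\le t_\eta$, and together with $p_{n+1}$ they force contradictory information about $\dot b\restriction\gamma_{n+1}$;
- (ii) on $[\gamma_n,\gamma_{n+1})$, the threads of level $n+1$ are pairwise within $2^{-n}$.

For the step, work in a generic extension containing $p_n$, and begin with $t_{\eta0}=t_{\eta1}=t_\eta$. Treat each $\eta\in{}^n2$ in turn. Split the common current value of $t_{\eta0},t_{\eta1}$ into $s,s'$ by 2.2, with $\varepsilon=2^{-n}$. Replace $t_{\eta1}$ by $s'$, and every other current thread $t$ by $t\oplus s$. On the added interval only $s$ and $s'$ are copied, which gives (ii). Finally choose $p_{n+1}$ forcing these facts, of height above all the ordinals used, and extend all the threads to that height by a common final part.

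Let $\delta=\sup_n\gamma_n$. For $x\in{}^\omega2$ let $f_x$ be the union of the columns along $x$. Let $i<\mu$ be the supremum of the second coordinates of the threads. Form a condition $p$ by putting $\mathcal G_\delta=\mathrm{span}\{f_{\bar0}\}$, where $\bar0$ is the zero sequence.

By (ii), $f_x$ is within $2^{-n}$ of $f_{\bar0}$ on $[\gamma_n,\delta)$. So every $(f_x,i)$ is a thread for $p$. By (i), $p$ forces that level $\delta$ of the tree has at least $2^{\aleph_0}>\mu$ members, a contradiction. $\square_{3.4}$

**3.5 Facts.** We use the following standard results.

1) ([Mi72], in the presentation of [Ab83]; see also [Cu10].) Let $\kappa>\mu$ be Mahlo. For $\beta\le\kappa$, Mitchell's forcing $\mathbb M_\beta$ consists of pairs $(p,q)$. Here $p\in\mathrm{Add}(\omega,\beta)$, the domain of $q$ is a set of fewer than $\mu$ inaccessibles in $(\mu,\beta)$, and $q(\alpha)$ is an $\mathrm{Add}(\omega,\alpha)$-name for a member of $\mathrm{Add}(\mu,1)$. We put $(p',q')\le(p,q)$ if $p'\le p$, $\mathrm{dom}(q')\supseteq\mathrm{dom}(q)$, and $p'\restriction\alpha\Vdash q'(\alpha)\le q(\alpha)$ for $\alpha\in\mathrm{dom}(q)$.

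Let $W_\beta$ denote the resulting extensions, and let $\alpha\in(\mu,\kappa]$ be an inaccessible limit of inaccessibles. Then:

- (a) $\mathbb M_\alpha$ is $\alpha$-c.c., preserves the cardinals $\le\mu$ and the regularity of $\mu$, and forces $2^{\aleph_0}=2^\mu=\mu^+=\alpha$.
- (b) If $\alpha<\kappa$ and $\alpha^\dagger$ is the next inaccessible, then $W_{\alpha^\dagger}$ is an extension of $W_\alpha$ by $\mathrm{Add}(\mu,1)^{W_\alpha}\times\mathrm{Add}(\omega,\alpha^\dagger)$.
- (c) In that case $W_\kappa$ is contained in an extension of $W_{\alpha^\dagger}$ by the product of a $\mu$-closed forcing and $\mathrm{Add}(\omega,\kappa)$.

2) Let $T$ be a tree whose height has uncountable cofinality. Adding Cohen reals adds no cofinal branch to $T$. If its levels have size less than $2^{\aleph_0}$, then neither does $\aleph_1$-closed forcing (Silver; see [Ab83]).

3) If $\alpha>\mu$ is regular and $\alpha^{<\mu}=\alpha$, then every separative $\mu$-closed forcing of size $\alpha$ which collapses $\alpha$ to $\mu$ is equivalent to $\mathrm{Col}(\mu,\alpha)$ ([Cu10, §14]).

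*Proof of 0.1(2).* Fix the blocks and the $\pi_i$ in $V$, and force with $\mathbb S$ over $W=W_\kappa$. By 3.3 it suffices to refute $\boxplus$. Suppose $p\in\mathbb S$ forces that $\langle\dot T_\gamma:\gamma<\kappa\rangle$ witnesses it. In $W$ let
$$R=\{(q,\gamma,x):q\le p,\ q\Vdash\dot T_\gamma=\check x\}\subseteq H(\kappa).$$
By 3.2(3), each $\dot T_\gamma$ is decided on a dense set below $p$.

$(*)$ There is $\alpha\in(\mu,\kappa)$, an inaccessible limit of inaccessibles in $V$, such that $H_\alpha=H(\alpha)^{W_\alpha}$ contains $p$, the set $R\cap H_\alpha$ belongs to $W_\alpha$, and
$$(H_\alpha,\in,R\cap H_\alpha)\prec(H(\kappa)^W,\in,R).$$

[Why? As $\kappa$ is Mahlo, in $V$ there is $X\prec H(\chi)$ containing $\mathbb M_\kappa$ and names for $p$ and $R$, with $X\cap V_\kappa=V_\alpha$ for such an $\alpha$. By the $\kappa$-c.c., the generic extension of $X$ meets $H(\kappa)^W$ in $H_\alpha$, and its transitive collapse lies in $W_\alpha$.]

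In particular $\mathbb S\cap H_\alpha=\mathbb S^{W_\alpha}$. By 3.2(3) and 3.5(3), in $W_\alpha$ both $\mathrm{Add}(\mu,1)$ and the part of $\mathbb U$ below a condition $(p,t)$ are equivalent to $\mathrm{Col}(\mu,\alpha)$. So the $\mathrm{Add}(\mu,1)$-extension in 3.5(1)(b) can be written as $W_\alpha[G_0][H_0]$, where $G_0*H_0$ is generic for $(\mathbb S*\dot{\mathbb T})^{W_\alpha}$ and $p\in G_0$.

By $(*)$, $G_0$ and $R\cap H_\alpha$ determine a tree $T=\langle T_\gamma:\gamma<\alpha\rangle$ witnessing $\boxplus$ in $W_\alpha[G_0]$. By 3.4, it has no cofinal branch in $W_\alpha[G_0][H_0]$, where its height has cofinality $\mu$. By 3.5(2) it has none in $W_{\alpha^\dagger}$. There $2^{\aleph_0}>\mu$, so by 3.5(1)(c) and 3.5(2) it has none in $W$.

On the other hand, $\alpha<\mu^+$ in $W$. Apply 3.2(1) to $\bigcup G_0$ and the union of the columns in $H_0$. We obtain $p^*\in\mathbb S$ below all of $G_0$, so $p^*$ forces $\dot T_\gamma=T_\gamma$ for every $\gamma<\alpha$. Some extension of $p^*$ decides a member of $\dot T_\alpha$. This gives a cofinal branch of $T$ in $W$, a contradiction. $\square_{0.1(2)}$

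## §4 Compactness at cofinality $\aleph_0$

Assume $\aleph_1<\mu=\mu^{\aleph_0}$, and let $G$ be generic for $\mathbb C={}^{<\omega}\omega_1$.

**4.1 Claim.** A sentence with a $(\lambda,\mu)$-model in $V[G]$ has one in $V$.

*Proof.* Work in $V$, and let $\mathbb B$ be the completion of $\mathbb C$. For each dense open $D\subseteq\mathbb C$ choose $\alpha_D<\omega_1$ such that the countable set $D^-=D\cap{}^{<\omega}\alpha_D$ is dense in ${}^{<\omega}\alpha_D$.

The elements $\bigvee D^-$ of $\mathbb B$ have the finite intersection property. Indeed, given finitely many $D$, we can enter the sets $D^-$ one after another, in increasing order of $\alpha_D$. Let $U$ be an ultrafilter on $\mathbb B$ containing all these elements.

By homogeneity there is a name $\dot M$ forced to be a model of the sentence, with universe $\lambda$ and $P=\mu$. Form $\dot M/U$ from all names for members of $\lambda$. By Łoś's theorem for full Boolean-valued models, it satisfies the sentence.

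If $D$ is the set of conditions deciding a name $\tau$, then $\tau/U$ is determined by the countable function which sends $s\in D^-$ to the value it forces. Hence $\dot M/U$ has at most $\lambda^{\aleph_0}=\lambda$ elements. Each member of its predicate $P$ is represented by a name forced to be below $\mu$, so $P$ has at most $\mu^{\aleph_0}=\mu$ elements. Check names give the matching lower bounds. $\square_{4.1}$

*Proof of 0.1(3).* In $V$ fix a countable vocabulary with infinitely many symbols of each kind. List as $\varphi_n$ its sentences which have $(\lambda,\mu)$-models. Choose models $M_n\models\varphi_n$ with universe $\lambda$ and $P=\mu$, Skolemized in a common countable vocabulary.

In $V[G]$ let $T$ be a countable theory whose finite subsets have $(\lambda,\mu)$-models. We may assume it uses our vocabulary. By 4.1, the conjunction of its first $k$ sentences is some $\varphi_{n(k)}$. Take a nonprincipal ultraproduct of the $M_{n(k)}$, and let $M$ be the Skolem hull of the constant functions. Then $M\models T$, $|M|=\lambda$ and $|P^M|\ge\mu$.

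An element of $P^M$ is the value of a term $\tau$ at some $\bar\alpha\in\lambda^{<\omega}$. It is determined by the sequence
$$\langle\min(\tau^{M_n}(\bar\alpha),\mu):n<\omega\rangle .$$
This sequence belongs to $V$, where there are only $\mu$ such sequences. So $|P^M|=\mu$. $\square_{0.1(3)}$

**4.2 Conclusion.**

1) Relative to infinitely many supercompacts, the hypothesis "$\mu$ is strong limit, $\aleph_0=\mathrm{cf}(\mu)<\theta<\mu$ and $\theta$ is supercompact" does not decide whether $(\mu^+,\mu)$ is $\aleph_0$-compact.

2) Relative to $\aleph_1$ supercompacts, it is consistent that $\mu$ is a limit of supercompact cardinals, $\mathrm{cf}(\mu)=\aleph_0$, and $(\mu^+,\mu)$ is $\aleph_0$-compact.

*Proof.* Failure is 0.1(1). For compactness apply 0.1(3) to $\beth_{\omega_1}(\theta)$ in (1), and to the supremum of an increasing $\omega_1$-sequence of supercompacts in (2). The collapse makes $\mathrm{cf}(\mu)=\aleph_0$, and small forcing preserves supercompactness by the Lévy–Solovay argument [LS67]. $\square_{4.2}$

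In the model of §2 the set $V_{\mu+1}$ is unchanged by $\mathbb S$. So compactness can fail for a $\mu$ which is a limit of cardinals that are $\nu$-supercompact for every $\nu<\mu$. The following remains open.

**4.3 Question.** Does ZFC prove that $(\mu^+,\mu)$ is $\aleph_0$-compact whenever $\mu$ has cofinality $\aleph_0$ and is a limit of compact cardinals?
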